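\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\def\la{\langle}
\def\ra{\rangle}
\def\d{{\mathrm{d}}}
\def\e{{\mathsf{e}}}
\def\ve{\varepsilon}
\def\g{\gamma}
\def\CG{{\mathcal G}}
\def\BB{{\mathbb B}}
\def\RR{{\mathbb R}}
\def\SS{{\mathbb S}}
\def\VV{{\mathbb V}}

\begin{document}

\title[Orthonormal polynomial Schauder bases]{Orthonormal Polynomial Schauder Bases in Several Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct orthonormal bases of polynomials in which every continuous function has a uniformly convergent expansion, at nearly the rate of best approximation, while the degrees exceed the least possible ones by a factor of at most $1+\ve$. The basis elements are sub-exponentially localized and form an unconditional basis of $L^p$, $1<p<\infty$. The only hypothesis is that the measure is doubling for the Dubiner distance of its support. We verify it on the sphere, in and on every truncated quadratic surface of revolution, on every convex body, on smooth domains and on compact algebraic manifolds.
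\end{abstract}

\maketitle

\section{Introduction}

We study expansions in orthonormal polynomials on a compact set $\Omega\subset\RR^D$. The most familiar examples are the sphere and the ball. They belong to the family of quadratic surfaces and bodies of revolution
$$
 \partial\VV^{d+1}=\{(x,t):\|x\|=\phi(t)\},\qquad \VV^{d+1}=\{(x,t):\|x\|\le\phi(t)\},
$$
where $x\in\RR^d$, $t$ ranges over an interval and $\phi^2$ is a polynomial of degree at most $2$. This family also contains cylinders, cones, double cones, paraboloids and hyperboloids. Olver and Xu \cite{OX} found orthogonal polynomials on these domains, gave fast transforms on the cone, and observed numerically that the decay of the coefficients reflects the convergence of the expansion for analytic functions. For a function that is merely continuous, such expansions may diverge. On the sphere the norms of the partial sum operators grow like a power of the degree \cite{DX}, and the same holds for their discrete versions on the cone \cite{AG}.

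Let $\Pi_n$ be the space of polynomials of degree at most $n$, restricted to $\Omega$, and let
\begin{equation}\label{eq:dk}
 d_k=\min\{n:\dim\Pi_n\ge k\}.
\end{equation}
Among any $k$ linearly independent polynomials, one has degree at least $d_k$, and the $k$th of the usual orthogonal polynomials has degree exactly $d_k$. Can a slightly larger degree make the expansion converge for every continuous function?

In one variable this is a classical problem. Faber \cite{Fa} proved that $C[-1,1]$ has no Schauder basis of polynomials of the least possible degrees, and Privalov \cite{Pr} proved that a factor $1+\ve$ in the degree is both necessary and sufficient. Orthonormal bases with this growth were found on the circle by Lorentz and Sahakian \cite{LS}, and on the interval for the Chebyshev, Legendre and Jacobi weights in \cite{KPS,Sk,PS}. There is also a construction on the two-dimensional torus \cite{DMP}.

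On other domains, the available substitutes are redundant systems of localized polynomials. Tight frames of this kind are known on the sphere \cite{NPW}, the ball \cite{PX} and the cone \cite{X1}; see also \cite{IPX}. They are derived from addition formulas for the reproducing kernels, and few domains have one \cite{X4}. On the double cone and the hyperboloid the frames of \cite{X2} require a parity condition, and the paraboloid is a further obstacle \cite{X3}. The orthonormal wavelets of Auscher and Hyt\"onen \cite{AH} exist on every space of homogeneous type, but they are not polynomials. To our knowledge, an orthonormal polynomial Schauder basis of nearly minimal degree, or an orthonormal basis of highly localized polynomials, has not been constructed even on $\SS^2$.

We construct such a basis for every measure $\mu$ that is doubling with respect to the Dubiner distance on $\Omega$. Our main result, Theorem \ref{thm:basis} together with Theorem \ref{thm:conv}, is that for each $\ve>0$ there is an orthonormal basis $\{\varphi_k\}$ of $L^2(\mu)$, consisting of sub-exponentially localized polynomials, such that
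$$
 \deg\varphi_k\le(1+\ve)d_k
$$
and, for $1\le p\le\infty$ and $n<(1-\ve)d_{k+1}$,
$$
 \Big\|f-\sum_{l=1}^k\la f,\varphi_l\ra\varphi_l\Big\|_p\le C\inf_{P\in\Pi_n}\|f-P\|_p .
$$
The basis is unconditional in $L^p(\mu)$ for $1<p<\infty$. The hypothesis holds in and on all truncated quadratic surfaces of revolution with Jacobi-type weights, in every dimension and with no parity condition. It also holds on domains with no symmetry, such as an arbitrary convex body.

The proof uses no formula for orthogonal polynomials, and several of its ingredients are borrowed. The distance, and its use in building fast decreasing polynomials, come from Dubiner \cite{Du} and from Dai and Prymak \cite{DP}. Stabilizing interpolation by a peaking factor is an old device in one variable, see \cite{EKS}, and Marzo and Ortega-Cerd\`a \cite{MO} applied it to Fekete points on the sphere. We pass from interpolating functions to orthonormal wavelets by the method used in \cite{AH}. Two further ingredients connect these ideas. One is a peaking kernel that is a polynomial in both variables and equals $1$ exactly on the diagonal. The other is a \emph{nested} sequence of unisolvent sets whose Lagrange polynomials stay bounded.

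The next section collects facts about the Dubiner distance, and Section 3 verifies the doubling condition on the domains listed above. The interpolation spaces are built in Section 4 and the orthonormal basis in Section 5. Section 6 treats convergence, the decay and computation of the coefficients, and the need for the factor $1+\ve$.

\section{Preliminary}

Let $\Omega\subset\RR^D$ be compact and infinite. Polynomials are real unless stated otherwise, and $\|f\|_\infty$ is the uniform norm on $\Omega$. The Dubiner distance is
$$
 \rho(x,y)=\sup_{n\ge1}\ \sup_{f\in\Pi_n,\ \|f\|_\infty\le1}\frac{|\arccos f(x)-\arccos f(y)|}{n}.
$$
It is a metric bounded by $\pi$. The degrees $n>\pi/\delta$ contribute less than $\delta$, so $\rho$ is continuous and induces the usual topology. We write $B(x,r)$ for its open balls.

\begin{lem}\label{lem:rho}
Let $x,y\in\Omega$.
\begin{enumerate}[\rm(a)]
\item If $f\in\Pi_n$, then $|f(x)-f(y)|\le n\rho(x,y)\|f\|_\infty$.
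\item If $g\in\Pi_n$ and $0\le g\le1$ on $\Omega$, then $|\sqrt{g(x)}-\sqrt{g(y)}|\le n\rho(x,y)$.
\item If $x\ne y$, there is a polynomial $P$ of degree at most $4\pi/\rho(x,y)$ with $\|P\|_\infty\le1$ and $|P(x)-P(y)|\ge\frac12$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), write $1-2g=\cos\theta$, so that $\sqrt g=\sin(\theta/2)$.

For (c), choose $f\in\Pi_n$ with $\|f\|_\infty\le1$ such that $\alpha=\arccos f(x)$ and $\beta=\arccos f(y)$ satisfy $\Delta:=|\alpha-\beta|\ge n\rho(x,y)/2$. Let $K=\lceil2\pi/\Delta\rceil$ and
$$
 F(t)=\frac1K\sum_{|k|<K}\Big(1-\frac{|k|}K\Big)\cos kt=\Big(\frac{\sin(Kt/2)}{K\sin(t/2)}\Big)^2 .
$$
Both $\alpha+\beta$ and $\alpha-\beta$ are at distance at least $\Delta$ from $2\pi\mathbb Z$, so $F(\alpha\pm\beta)\le\frac14$. The mean of $(\cos k\alpha-\cos k\beta)^2$ with the weights that define $F$ is
$$
 1+\tfrac12F(2\alpha)+\tfrac12F(2\beta)-F(\alpha+\beta)-F(\alpha-\beta)\ge\tfrac12 .
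$$
Hence $|\cos k\alpha-\cos k\beta|\ge\frac12$ for some $1\le k<2\pi/\Delta$. Take $P=T_k\circ f$, where $T_k$ is the Chebyshev polynomial.
\end{proof}

\begin{defn}
A Borel probability measure $\mu$ on $\Omega$ is doubling if there is an $s>0$ such that
$0<\mu(B(x,2r))\le2^s\mu(B(x,r))$ for all $x\in\Omega$ and $r>0$.
\end{defn}

Outside Section 3, we fix a doubling measure $\mu$ and numbers $\ve,\g\in(0,1)$. The positive constants $C$ and $c$ then depend only on $s$, $\ve$ and $\g$, and may change from line to line. The norms $\|\cdot\|_p$ and the inner product refer to $\mu$. For $\nu\ge1$ put
$$
 v_\nu(x)=\mu(B(x,1/\nu)),\qquad \e_\nu(x,y)=\exp\big(-c\,(\nu\rho(x,y))^\g\big),
$$
where the constant $c$ in $\e_\nu$ is subject to the same convention.

A set is $r$-separated if its points are at mutual distances at least $r$. By doubling, such a set has at most $C\lambda^s$ points in any ball of radius $\lambda r$, $\lambda\ge1$. Moreover,
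\begin{equation}\label{eq:v}
 v_\nu(x)\le C(1+\nu\rho(x,y))^s\,v_\nu(y).
\end{equation}
Summing over dyadic annuli gives, for every $1/\nu$-separated set $X$,
\begin{equation}\label{eq:sum}
 \sum_{x\in X}\e_\nu(x,y)\le C,\qquad \int_\Omega\e_\nu(x,y)\,\d\mu(x)\le Cv_\nu(y).
\end{equation}
Since $t^\g$ is subadditive, $\e_\nu(x,z)\e_\nu(z,y)\le\e_\nu(x,y)$ for each fixed $c$. Splitting each factor into two square roots, we obtain, with a smaller $c$ on the right,
\begin{equation}\label{eq:conv}
 \sum_{z\in X}\e_\nu(x,z)\e_\nu(z,y)\le C\e_\nu(x,y),\qquad
 \int_\Omega\e_\nu(x,z)\e_\nu(z,y)\,\d\mu(z)\le Cv_\nu(x)\e_\nu(x,y).
\end{equation}
By \eqref{eq:v}, we may replace $v_\nu(x)$ by $v_\nu(y)$ in any expression that contains the factor $\e_\nu(x,y)$.

\section{Domains with a doubling measure}

In each case below we show that $\rho$ is comparable to an explicit quantity $\rho_0$, with constants that may depend on the domain. The bound $\rho_0\le C\rho$ will come from parts (a) and (b) of Lemma \ref{lem:rho}. By part (c), the reverse bound follows from
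\begin{equation}\label{eq:lip}
 |f(x)-f(y)|\le Cn\rho_0(x,y),\qquad f\in\Pi_n,\quad\|f\|_\infty\le1 .
\end{equation}

\subsection{Quadratic surfaces and bodies of revolution}
Let $d\ge2$. Let $\Phi\not\equiv0$ be a polynomial of degree at most $2$ that is nonnegative on $[-1,1]$, and let $\phi=\sqrt\Phi$. Put
$$
 \Omega=\{(\phi(t)u,t):-1\le t\le1,\ u\in Z\},
$$
where $Z=\SS^{d-1}$ for the surface and $Z=\BB^d$ for the solid. For $u\in Z$ let $\hat u=(u,\sqrt{1-\|u\|^2})\in\SS^d$, and set $\sigma(u,u')=\|\hat u-\hat u'\|$. Write $t=\cos\tau$ with $0\le\tau\le\pi$. Let $\psi(\tau)$ be the minimum of $1$ and the distance from $\tau$ to the zeros of $\Phi(\cos\tau)$, with $\psi=1$ if there are no zeros.

The measures considered in \cite{OX} are
\begin{equation}\label{eq:weights}
 w(t)\phi(t)^{d-1}\,\d t\,\d u\quad\text{on the surface},\qquad
 w(t)\big(\Phi(t)-\|x\|^2\big)^\beta\,\d x\,\d t\quad\text{on the solid},
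\end{equation}
where $\d u$ is the surface measure of $\SS^{d-1}$ and $\beta>-1$. We allow $w(t)=h(t)\prod_i|t-t_i|^{a_i}$, with finitely many factors and $h$ bounded between positive constants, whenever the total mass is finite.

\begin{thm}\label{thm:quad}
On $\Omega$, the distance $\rho$ is comparable to
$$
 \rho_0=|\tau-\tau'|+\min\{\psi(\tau),\psi(\tau')\}\,\sigma(u,u'),
$$
and the measures \eqref{eq:weights}, once normalized, are doubling.
\end{thm}

\begin{proof}
To prove \eqref{eq:lip}, we change $u$ at the height with the smaller value of $\psi$, and we change $\tau$ with $u$ fixed.

For fixed $u$, we have $f(\pm\phi(t)u,t)=A(t)\pm\phi(t)B(t)$ with polynomials $A$ and $B$, and both terms are bounded by $1$. By Bernstein's inequality, $A$ is $n$-Lipschitz in $\tau$. The function $G=\Phi B^2$ is a nonnegative trigonometric polynomial in $\tau$ of degree at most $2n$, so $|G''|\le4n^2$ and hence $|G'|^2\le8n^2G$. Therefore $\sqrt G$ is $2n$-Lipschitz, and so is the continuous function $\phi B=\pm\sqrt G$.

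For fixed $t$, let $\hat u(\theta)$ run along a great circle through $\hat u$ and $\hat u'$, chosen inside $\SS^{d-1}\times\{0\}$ in the case of the surface. Its projection $u(\theta)$ to $\RR^d$ lies in $Z$, and
$$
 f(\phi(t)u(\theta),t)=\sum_{|k|\le n}c_k(t)e^{ik\theta},\qquad|c_k(t)|\le1 .
$$
We claim that the $\theta$-derivative of this function is at most $Cn\psi(\tau)$ in modulus. If $\psi(\tau)=1$, this is Bernstein's inequality, so let $\psi(\tau)<1$. Inspecting monomials shows that $c_k^2$ is a complex polynomial in $t$ of degree at most $2n$ that is divisible by $\Phi^{|k|}$. Since $\Phi(\cos\tau)\ge0$ for all real $\tau$, its zeros are at least double. Thus $c_k^2(\cos\tau)$ vanishes there to order at least $2|k|$. Taylor's formula and Bernstein's inequality give, with $K=2en\psi(\tau)$ and $k\ne0$,
$$
 |c_k|^2\le\frac{(2n\psi(\tau))^{2|k|}}{(2|k|)!}\le\Big(\frac K{2|k|}\Big)^{2|k|}.
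$$
Hence $|c_k|\le2^{-|k|}\min\{1,K\}$ for $|k|>K$. The sum of these terms is bounded by $2$, and its derivative by $4K$. The other terms form a trigonometric polynomial of degree at most $K$ bounded by $3$, whose derivative is at most $3K$. This proves the claim and \eqref{eq:lip}.

For the lower bound, the polynomial $t$ gives $|\tau-\tau'|\le\rho$. Write $\phi$ and $\phi'$ for the values at $t$ and $t'$. Since $\phi\hat u=(x,\sqrt{\Phi(t)-\|x\|^2})$, Lemma \ref{lem:rho} gives
$$
 \min\{\phi,\phi'\}\,\sigma(u,u')\le\|\phi\hat u-\phi'\hat u'\|\le C\rho .
$$
This suffices when $\phi$ is comparable to $\psi$, which is the case unless $\Phi$ has a double zero at $t=\pm1$.

In that remaining case, the cone, $\phi$ is linear and $\sqrt\phi$ is comparable to $\psi$. For a unit vector $\xi$ let $a_\xi(u)=\sqrt{1-\la u,\xi\ra}$. Apply Lemma \ref{lem:rho}(b) to multiples of the nonnegative polynomials $\phi(t)$ and $\phi(t)-\la x,\xi\ra=\phi\,a_\xi(u)^2$. We obtain
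$$
 \min\{\sqrt\phi,\sqrt{\phi'}\}\,\sup_\xi|a_\xi(u)-a_\xi(u')|\le C\rho .
$$
Up to a constant, the supremum dominates $\|u-u'\|$. It also dominates the difference of the values of $\min_\xi a_\xi(u)=\sqrt{1-\|u\|}$ at $u$ and $u'$. So it is at least $c\,\sigma(u,u')$, and $\rho_0\le C\rho$ follows.

Finally, in the coordinates $(\tau,u)$ each measure in \eqref{eq:weights} is a product. Its first factor has a density comparable to an integrable product of powers $|\tau-\tau_i|^{b_i}$, so it is doubling on $[0,\pi]$. Its second factor is the surface measure of $\SS^{d-1}$, or $|\hat u_{d+1}|^{2\beta+1}$ times the surface measure of a hemisphere, so it is doubling on $(Z,\sigma)$. As $\psi$ is $1$-Lipschitz and $\sigma\le2$, the $\rho_0$-ball of radius $r$ about $(\tau,u)$ contains the product of the balls of radii $r/2$ and $r/(2\psi(\tau))$, and lies in the product of those of radii $r$ and $4r/\psi(\tau)$. Here a ball of infinite radius is all of $Z$. The doubling property follows.
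\end{proof}

For the hyperboloid of two sheets, $t$ ranges over two disjoint intervals with endpoints $t_1,\dots,t_4$. The proof applies on each sheet with one change: the bound $|\tau-\tau'|\le C\rho$ now comes from $t$ and the nonnegative polynomial $-\prod_i(t-t_i)$. The sheets are a positive distance apart, so the measure is again doubling.

\subsection{Convex bodies and smooth domains}
Both classes are covered by the following statement. For convex bodies it is due to Dubiner \cite{Du} and to Dai and Prymak \cite{DP}.

\begin{thm}\label{thm:solid}
Let $\CG$ be a bounded family of polynomials of degree at most $2$ such that $\Omega=\{x\in\RR^D:g(x)\ge0\text{ for all }g\in\CG\}$ is compact. Suppose that for some $\kappa>0$ and every $x\in\Omega$ there is a unit vector $\xi$ with $\partial_\xi g(x)\ge\kappa$ whenever $g\in\CG$ and $g(x)\le\kappa$. Then $\rho$ is comparable to
$$
 \rho_0(x,y)=\|x-y\|+\sup_{g\in\CG}\big|\sqrt{g(x)}-\sqrt{g(y)}\big|,
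$$
and the normalized Lebesgue measure is doubling.
\end{thm}

\begin{proof}
Lemma \ref{lem:rho} gives $\rho_0\le C\rho$. Fix $x$ and its vector $\xi$, and call $g$ active if $g(x)\le\kappa$. In a ball about $x$ of fixed small radius, the inactive polynomials are positive and the active ones satisfy $\partial_\xi g\ge\kappa/2$. All points used below lie in this ball.

To prove \eqref{eq:lip}, we may assume that $\delta=\rho_0(x,y)$ is small and that $n\delta\le1$. Put $z=y-x$. Since $|g(y)-g(x)|\le2\delta\sqrt{g(x)}+\delta^2$, we have $|\partial_zg(x)|\le2\delta\sqrt{g(x)}+C\delta^2$. Consider the parabola
$$
 \Gamma(t)=x+tz+b(t)\xi,\qquad b(t)=A\delta^2(1+t^2).
$$
For active $g$, the inequality $g(x)-2|t|\delta\sqrt{g(x)}\ge-t^2\delta^2$ gives
$$
 g(\Gamma(t))\ge-C\delta^2(1+t^2)+\kappa b(t)-Cb(t)^2,
$$
with $C$ independent of $A$. Choosing $A$ large and then $c$ small, we get $\Gamma(t)\in\Omega$ for $|t|\le c/\delta$. Bernstein's inequality on this interval gives $|f(\Gamma(1))-f(\Gamma(0))|\le Cn\delta$. The segments of a fixed small length that start at $x$ and $y$ in the direction $\xi$ lie in $\Omega$. By Markov's inequality on them, $f(\Gamma(0))-f(x)$ and $f(\Gamma(1))-f(y)$ are $O(n^2\delta^2)$. This proves \eqref{eq:lip}.

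Next let $r$ be small, $0<\lambda<1$ and $\rho_0(x,y)<r$. Put $y'=x+\lambda(y-x)+A\lambda r^2\xi$. We have
$$
 g(x+\lambda(y-x))=(1-\lambda)g(x)+\lambda g(y)+O(\lambda r^2).
$$
So $y'\in\Omega$ for a large fixed $A$, and $g(y')$ has an expansion of the same form. Since $|\sqrt{(1-\lambda)a+\lambda b}-\sqrt a|\le\sqrt\lambda\,|\sqrt b-\sqrt a|$, we get $\rho_0(x,y')\le C\sqrt\lambda\,r<r/2$ for a small fixed $\lambda$. The map $y\mapsto y'$ multiplies volumes by $\lambda^D$, which gives doubling for small radii. Balls of any fixed radius have volume bounded below, because $\rho_0(x,y)\le C\|x-y\|^{1/2}$ and $\Omega$ contains a cone of fixed size with vertex $x$ and axis $\xi$.
\end{proof}

For a convex body, take for $\CG$ the supporting affine functions with unit gradient, and let $\xi$ point to the center of an inscribed ball. After an affine normalization, all constants depend only on $D$.

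If $\Omega$ is the closure of a bounded $C^2$ domain, then $\Omega$ and its complement are both unions of balls of some radius $r$. Take for $\CG$ the polynomials $\|x-z\|^2-r^2$, where the open ball of radius $r$ about $z$ misses $\Omega$ and $\|z\|\le R+r$, together with $R^2-\|x\|^2$ for a large $R$. Let $x$ lie in the closed ball of radius $r$ about $z_0$, contained in $\Omega$. Then $\|z-z_0\|\ge2r$, so $2\la x-z,z_0-x\ra\ge2r^2-\kappa$ for every active $z$. Thus $\xi$ may be taken in the direction of $z_0-x$.

\subsection{Algebraic manifolds}
Let $\Omega$ be a compact smooth real algebraic manifold without boundary. By \cite{BLMT}, the tangential gradient of $f\in\Pi_n$ is bounded by $Cn\|f\|_\infty$. Hence $\rho$ is comparable to the Euclidean distance, and the normalized surface measure is doubling.

\section{Localized interpolation}

We return to a general doubling measure. We first need a peaking kernel that is a polynomial in both variables. Its construction imitates Assouad's embedding of a doubling space \cite{As}, with polynomials in place of Lipschitz functions.

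\begin{prop}\label{prop:Q}
For each integer $m\ge0$ there is a symmetric function $Q_m(x,y)$ on $\Omega\times\Omega$, which is a polynomial of degree at most $m$ in each of $x$ and $y$, such that
$$
 0\le Q_m\le1,\qquad Q_m(x,x)=1,\qquad Q_m(x,y)\le C\e_{m+1}(x,y).
$$
\end{prop}

\begin{proof}
As $\rho\le\pi$, we can take $Q_0=1$. Let $m\ge1$.

We begin with a fixed point $x$. Let $A_k=\{y:2^k\le m\rho(x,y)<2^{k+1}\}$, which is empty for large $k$. For $y\in A_k$, Lemma \ref{lem:rho}(c) gives a polynomial $P$ of degree at most $4\pi m2^{-k}$. By part (a) of that lemma, $|P(z)-P(x)|\ge\frac14$ whenever $\rho(z,y)\le2^k/(16\pi m)$. At most $C$ such balls cover $A_k$. The product $R_k$ of the corresponding polynomials $1-(P-P(x))^2/4$ has degree at most $Cm2^{-k}$ and satisfies
$$
 0\le R_k\le1,\qquad R_k(x)=1,\qquad R_k\le\tfrac{63}{64}\ \text{ on }A_k .
$$
Since $\g<1$, the polynomial $q_{m,x}=\prod_{k\ge k_0}R_k^{\lceil2^{\g k}\rceil}$ has degree at most $m$ for a suitable constant $k_0$. It satisfies $0\le q_{m,x}\le1$, $q_{m,x}(x)=1$ and $q_{m,x}(y)\le C\e_m(x,y)$.

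Next let $0<r\le\pi$ and $n=\lceil A/r\rceil$, where $A$ is a large constant. Let $Y$ be a maximal $1/(4n)$-separated set. By \eqref{eq:sum}, $\sum_{z\in Y}q_{n,z}\le C_1$ on $\Omega$. Put
$$
 D_r(x,y)=\frac1{2C_1}\sum_{z\in Y}\big(q_{n,z}(x)-q_{n,z}(y)\big)^2 .
$$
Then $0\le D_r\le1$, $D_r(x,x)=0$, and $D_r$ has degree at most $C/r$ in each variable. Suppose that $\rho(x,y)\ge r$, and choose $z\in Y$ with $\rho(x,z)\le1/(4n)$. Lemma \ref{lem:rho}(a) gives $q_{n,z}(x)\ge\frac34$. Since $n\rho(y,z)\ge A-\frac14$, we have $q_{n,z}(y)\le\frac14$ if $A$ is large enough. Hence $D_r(x,y)\ge1/(8C_1)$. For a large constant $k_1$, the product
$$
 Q_m=\prod_{k\ge k_1,\ 2^k\le\pi m}\big(1-D_{2^k/m}\big)^{\lceil2^{\g k}\rceil}
$$
has all the required properties.
\end{proof}

We now fix the degrees. Put $\eta=\ve/5$ and
$$
 n_0=0,\qquad n_{j+1}=n_j+1+\lfloor3\eta n_j\rfloor,\qquad m_j=\lfloor\eta n_j\rfloor,\qquad\nu_j=n_j+1 .
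$$
These numbers satisfy
\begin{equation}\label{eq:nj}
 (1+\eta)\nu_j\le\nu_{j+1}\le2\nu_j,\qquad m_j+1\ge\eta\nu_j/2,\qquad n_j+m_j\le n_{j+1}-m_{j+1}.
\end{equation}
The last inequality holds because $m_j+m_{j+1}$ is an integer not exceeding $3\eta n_j+\eta$.

The nodes are chosen one generation at a time. Let $X_0=Y_0$ be a single point. Suppose that $X_{j-1}$ is unisolvent for $\Pi_{n_{j-1}}$. The polynomials in $\Pi_{n_j}$ that vanish on $X_{j-1}$ form a space of dimension $\dim\Pi_{n_j}-\dim\Pi_{n_{j-1}}$. Let $Y_j$ be a set of that many points that maximizes the modulus of the Vandermonde determinant of this space, and put $X_j=X_{j-1}\cup Y_j$. Then $X_j$ is unisolvent for $\Pi_{n_j}$. We denote its Lagrange polynomials by $\ell_{j,x}$, $x\in X_j$.

By Cramer's rule and maximality,
\begin{equation}\label{eq:new}
 \|\ell_{j,y}\|_\infty=1,\qquad y\in Y_j .
\end{equation}
Lemma \ref{lem:rho}(a) then gives $\rho(y,z)\ge1/n_j$ for $y\in Y_j$ and $z\in X_j\setminus\{y\}$. Therefore $X_j$ is $1/\nu_j$-separated. Maximality says nothing about the older nodes, and a step-by-step estimate for them would lose a constant factor in every generation. The next result shows that there is no such loss.

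\begin{prop}\label{prop:lagr}
For all $j$ and all $x\in X_j$, we have $\|\ell_{j,x}\|_\infty\le C$.
\end{prop}

\begin{proof}
Let $j\ge1$ and $m=n_j-n_{j-1}$, so that $m\ge\eta\nu_j/2$. Let $J\ge1$ be a constant to be chosen, and let $X_i$ be empty for $i<0$. For $y\in X_j$ define $h_y\in\Pi_{n_j}$ by
$$
 h_y=\begin{cases}Q_m(\cdot,y),&y\in X_{j-J},\\ \ell_{i,y}\,Q_m(\cdot,y),&y\in Y_i,\quad j-J<i<j,\\ \ell_{j,y},&y\in Y_j.\end{cases}
$$
By \eqref{eq:new}, $\|h_y\|_\infty\le1$. Consider the matrix $H=(h_y(z))_{z,y\in X_j}$. Its diagonal entries are $1$, and by \eqref{eq:sum} its columns have bounded $\ell^1$ norms.

Group the nodes in the order $X_{j-J},Y_{j-J+1},\dots,Y_j$. For $y\in Y_i$ with $i>j-J$, the polynomial $h_y$ vanishes on $X_i\setminus\{y\}$. So $H$ is block triangular with at most $J+1$ diagonal blocks, and all of these except the one belonging to $X_{j-J}$ are identity matrices. The set $X_{j-J}$ is $1/\nu_{j-J}$-separated, and $m/\nu_{j-J}\ge\eta(1+\eta)^J/2$. We can therefore fix $J$, independently of $j$, so that
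$$
 \sum_{z\in X_{j-J}\setminus\{y\}}Q_m(z,y)\le\tfrac12,\qquad y\in X_{j-J}.
$$
The inverse of that block then has norm at most $2$ on $\ell^1$. As the number of blocks is bounded, $H^{-1}$ has norm at most $C$ on $\ell^1$. Consequently $\ell_{j,x}=\sum_yc_yh_y$ with $\sum_y|c_y|\le C$.
\end{proof}

For $x\in X_j$ we define
$$
 L_{j,x}=\ell_{j,x}\,Q_{m_j}(\cdot,x),\qquad U_j=\operatorname{span}\{L_{j,x}:x\in X_j\},\qquad I_jf=\sum_{x\in X_j}f(x)L_{j,x}.
$$

\begin{thm}\label{thm:interp}
The operator $I_j$ interpolates on $X_j$ and is a projection onto $U_j$. We have $\dim U_j=\dim\Pi_{n_j}$ and
$$
 \Pi_{n_j-m_j}\subset U_j\subset\Pi_{n_j+m_j}\subset U_{j+1},\qquad|L_{j,x}(z)|\le C\e_{\nu_j}(z,x).
$$
In particular, the Lebesgue constants of the operators $I_j$ are bounded.
\end{thm}

\begin{proof}
Since $Q_{m_j}(x,x)=1$, we have $L_{j,x}(y)=\delta_{x,y}$ on $X_j$. The decay follows from Propositions \ref{prop:Q} and \ref{prop:lagr}, and the Lebesgue constants are then bounded by \eqref{eq:sum}. If $f\in\Pi_{n_j-m_j}$ and $z\in\Omega$, then $fQ_{m_j}(z,\cdot)\in\Pi_{n_j}$. Evaluating Lagrange's formula for this polynomial at $z$ gives $f(z)=I_jf(z)$. The other inclusions follow from the degrees and \eqref{eq:nj}.
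\end{proof}

\section{Orthogonal structure}

Let $X$ be $1/\nu$-separated. We say that a family $\{f_x\}_{x\in X}$ is \emph{localized at scale $\nu$} if
$$
 |f_x(z)|\le Cv_\nu(x)^{-1/2}\e_\nu(z,x),\qquad z\in\Omega .
$$
A matrix indexed by two such sets is \emph{localized} if its entries are bounded by $C\e_\nu(x,y)$. The following facts are consequences of \eqref{eq:v}--\eqref{eq:conv}.
\begin{itemize}
\item The matrix of inner products of two localized families is localized.
\item A localized matrix takes a localized family to a localized family.
\item A localized matrix is bounded on $\ell^2$, by Schur's test. Hence a localized family satisfies Bessel's inequality $\sum_x|\la f,f_x\ra|^2\le C\|f\|_2^2$.
\end{itemize}
By \eqref{eq:nj}, a family that is localized at scale $\nu_{j-1}$ is also localized at scale $\nu_j$.

The first lemma is a standard argument on the decay of functions of a matrix; compare \cite{DMS,Ja}.

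\begin{lem}\label{lem:gram}
Let $\{f_x\}_{x\in X}$ be localized, and suppose that $\sum_xc_x^2\le C\|\sum_xc_xf_x\|_2^2$ for all coefficients $c_x$. Then its span has a localized orthonormal basis indexed by $X$.
\end{lem}

\begin{proof}
The Gram matrix $G$ is localized and satisfies $aI\le G\le bI$ for constants $0<a<b$. Put $B=I-G/b$. Then $G^{-1/2}=b^{-1/2}\sum_{k\ge0}\beta_kB^k$ with $0<\beta_k\le1$, and $|(B^k)_{xy}|\le\theta^k$ with $\theta=1-a/b$.

Fix a small enough value of $c$ in $\e_\nu$. The norm $\sup_x\sum_y|B_{xy}|/\e_\nu(x,y)$ is then at most a constant $M$, and this norm is submultiplicative. Thus $|(B^k)_{xy}|\le M^k\e_\nu(x,y)$. Choose $t\in(0,1)$ with $\theta^{1-t}M^t<1$. Combining the two bounds gives
$$
 |(B^k)_{xy}|\le(\theta^{1-t}M^t)^k\,\e_\nu(x,y)^t .
$$
Hence $G^{-1/2}$ is localized, and $\sum_y(G^{-1/2})_{xy}f_y$ is the required basis.
\end{proof}

\begin{lem}\label{lem:MZ}
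If $\nu\ge1$ is an integer, $X$ is $1/\nu$-separated and $f\in\Pi_{2\nu}$, then
$$
 \sum_{x\in X}v_\nu(x)f(x)^2\le C\|f\|_2^2 .
$$
\end{lem}

\begin{proof}
Fix $x$. The polynomial $P=fQ_\nu(\cdot,x)$ has degree at most $3\nu$. Let $|P|$ attain its maximum at $z_0$. By Lemma \ref{lem:rho}(a), $|P|\ge\frac12|P(z_0)|\ge\frac12|f(x)|$ on $B_0=B(z_0,1/(6\nu))$. For $z\in B_0$, doubling gives $v_\nu(x)\le C(1+\nu\rho(z,x))^s\mu(B_0)$. Averaging over $B_0$, we find
$$
 v_\nu(x)^{1/2}|f(x)|\le C\int_\Omega|f(z)|\,v_\nu(x)^{-1/2}\e_\nu(z,x)\,\d\mu(z).
$$
Now apply Bessel's inequality.
\end{proof}

Let $P_j$ be the orthogonal projection onto $U_j$. Put $W_0=U_0$ and $W_j=U_j\ominus U_{j-1}$ for $j\ge1$.

\begin{prop}\label{prop:W}
The space $U_j$ has an orthonormal basis $\{\theta_{j,x}\}_{x\in X_j}$ and the space $W_j$ has an orthonormal basis $\{\varphi_y\}_{y\in Y_j}$, both localized at scale $\nu_j$.
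\end{prop}

\begin{proof}
The family $\lambda_{j,x}=v_{\nu_j}(x)^{-1/2}L_{j,x}$ is localized by Theorem \ref{thm:interp}. If $f=\sum_xc_x\lambda_{j,x}$, then $c_x=v_{\nu_j}(x)^{1/2}f(x)$. So Lemma \ref{lem:MZ} and Bessel's inequality give
\begin{equation}\label{eq:riesz}
 c\|f\|_2^2\le\sum_{x\in X_j}v_{\nu_j}(x)f(x)^2\le C\|f\|_2^2,\qquad f\in U_j .
\end{equation}
Lemma \ref{lem:gram} now yields the basis $\theta_{j,x}$. This also settles the case of $W_0$.

For $j\ge1$ and $y\in Y_j$, put
$$
 \omega_y=\lambda_{j,y}-P_{j-1}\lambda_{j,y}=\lambda_{j,y}-\sum_{x\in X_{j-1}}\la\lambda_{j,y},\theta_{j-1,x}\ra\theta_{j-1,x}.
$$
This is a localized family in $W_j$ with $\dim W_j$ members. Let $f=\sum_{y\in Y_j}c_y\lambda_{j,y}$, $g=P_{j-1}f$ and $h=f-g=\sum_yc_y\omega_y$. Because the nodes are nested, $f$ vanishes on $X_{j-1}$, so $g=-h$ there. Applying \eqref{eq:riesz} first in $U_{j-1}$ and then in $U_j$, we get
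$$
 \|g\|_2^2\le C\sum_{x\in X_{j-1}}v_{\nu_{j-1}}(x)h(x)^2\le C\sum_{x\in X_j}v_{\nu_j}(x)h(x)^2\le C\|h\|_2^2 .
$$
Therefore $\sum_yc_y^2\le C\|f\|_2^2\le C\|h\|_2^2$, and Lemma \ref{lem:gram} applies to $\{\omega_y\}$.
\end{proof}

List the points of $Y_0,Y_1,Y_2,\dots$ as $x_1,x_2,\dots$, in any order within each generation, and write $\varphi_k=\varphi_{x_k}$. Recall the minimal degrees $d_k$ from \eqref{eq:dk}.

\begin{thm}\label{thm:basis}
Let $\mu$ be a doubling measure on $\Omega$, and let $\ve,\g\in(0,1)$. The polynomials $\varphi_1,\varphi_2,\dots$ form an orthonormal basis of $L^2(\mu)$ with the following properties.
\begin{enumerate}[\rm(i)]
\item The degree of $\varphi_k$ is at most $(1+\ve)d_k$, and $\varphi_k\perp\Pi_n$ for all $n<(1-\ve)d_k$.
\item With $\nu=d_k+1$, we have
$$
 |\varphi_k(z)|\le\frac C{\sqrt{\mu(B(x_k,1/\nu))}}\exp\big(-c\,(\nu\rho(z,x_k))^\g\big),\qquad z\in\Omega .
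$$
\end{enumerate}
The constants depend only on $\ve$, $\g$ and the doubling constant of $\mu$.
\end{thm}

\begin{proof}
The spaces $W_j$ are mutually orthogonal and together span all polynomials, so the system is an orthonormal basis. The case $k=1$ is trivial. Let $x_k\in Y_j$ with $j\ge1$. Then $\dim\Pi_{n_{j-1}}<k\le\dim\Pi_{n_j}$, that is, $n_{j-1}+1\le d_k\le n_j$. Thus $d_k+1$ is comparable to $\nu_j$, and (ii) follows from Proposition \ref{prop:W}.

The degree of $\varphi_k$ is at most
$$
 n_j+m_j\le(1+\eta)(1+3\eta)(n_{j-1}+1)\le(1+\ve)d_k .
$$
Furthermore, $\varphi_k$ is orthogonal to $U_{j-1}\supset\Pi_{n_{j-1}-m_{j-1}}$. Since $n_{j-1}\ge(n_j-1)/(1+3\eta)$,
$$
 n_{j-1}-m_{j-1}+1\ge(1-4\eta)(n_j-1)+1\ge(1-\ve)d_k .
$$
This proves (i).
\end{proof}

By (i), each $\varphi_k$ is a linear combination of the usual orthogonal polynomials whose degrees lie between $(1-\ve)d_k$ and $(1+\ve)d_k$.

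\section{Function approximation}

\subsection{Convergence of the expansion}
Write
$$
 S_kf=\sum_{l=1}^k\la f,\varphi_l\ra\varphi_l,\qquad E_n(f)_p=\inf_{P\in\Pi_n}\|f-P\|_p .
$$
For $p=\infty$, we understand $L^p(\mu)$ to mean $C(\Omega)$.

\begin{thm}\label{thm:conv}
For $1\le p\le\infty$ and $f\in L^p(\mu)$,
$$
 \|f-S_kf\|_p\le CE_n(f)_p\qquad\text{whenever }n<(1-\ve)d_{k+1}.
$$
Thus $\{\varphi_k\}$ is a Schauder basis of $C(\Omega)$ and of $L^p(\mu)$, $1\le p<\infty$. For $1<p<\infty$ the basis is unconditional.
\end{thm}

\begin{proof}
If $\{f_x\}$ is localized at scale $\nu$, then \eqref{eq:conv} gives
\begin{equation}\label{eq:kernel}
 \sum_x|f_x(z)f_x(y)|\le Cv_\nu(y)^{-1}\e_\nu(z,y).
\end{equation}
By \eqref{eq:sum}, a symmetric kernel with this bound defines an operator of norm at most $C$ on every $L^p(\mu)$. If $x_k\in Y_j$ with $j\ge1$, the kernel of $S_k$ is $\sum_x\theta_{j-1,x}(z)\theta_{j-1,x}(y)$ plus some of the terms $\varphi_x(z)\varphi_x(y)$, $x\in Y_j$. So the operators $S_k$ are uniformly bounded. By Theorem \ref{thm:basis}(i), $S_k$ reproduces $\Pi_n$ for $n<(1-\ve)d_{k+1}$. The inequality follows, and so does the basis property, because polynomials are dense.

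For unconditionality, let $T=\sum_jT_j$, where $T_j$ has the kernel
$$
 K_j(z,y)=\sum_{x\in Y_j}a_x\varphi_x(z)\varphi_x(y),
$$
with $|a_x|\le1$ and only finitely many $a_x$ nonzero. Then $T$ is self-adjoint with norm at most $1$ on $L^2(\mu)$. Let $\delta=\rho(y,y')>0$. By \eqref{eq:kernel},
$$
 \int_{\rho(z,y)\ge2\delta}|K_j(z,y)-K_j(z,y')|\,\d\mu(z)\le C\exp(-c(\nu_j\delta)^\g).
$$
On the other hand, $T_jh\in\Pi_{2\nu_j}$ and $\|T_jh\|_\infty\le C\|h\|_\infty$. So Lemma \ref{lem:rho}(a) gives
$$
 \int_\Omega|K_j(z,y)-K_j(z,y')|\,\d\mu(z)=\sup_{\|h\|_\infty\le1}|T_jh(y)-T_jh(y')|\le C\nu_j\delta .
$$
Since $\nu_j$ grows geometrically, the smaller of these two bounds has a bounded sum over $j$. Hence $K=\sum_jK_j$ satisfies H\"ormander's condition
$$
 \int_{\rho(z,y)\ge2\rho(y,y')}|K(z,y)-K(z,y')|\,\d\mu(z)\le C .
$$
On a metric space with a doubling measure, an $L^2$ bounded operator whose kernel satisfies this condition is bounded on $L^p$ for $1<p\le2$. Its norm depends only on $p$, the doubling constant, the $L^2$ norm and the constant in the condition \cite[Chapter III, Theorem 2.4]{CW}. Duality covers $2<p<\infty$. The bounds do not depend on the numbers $a_x$, which proves unconditionality.
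\end{proof}

\subsection{Decay of the coefficients}
In this basis, the size of the coefficients determines the rate of uniform approximation, also for functions of finite smoothness.

\begin{cor}
Let $f\in C(\Omega)$ and $b_k=|\la f,\varphi_k\ra|\,\|\varphi_k\|_\infty$. For $\alpha>0$,
$$
 E_n(f)_\infty=O(n^{-\alpha})\quad\text{if and only if}\quad b_k=O(d_k^{-\alpha}).
$$
For $R>1$, the bound $E_n(f)_\infty=O(R^{-n})$ implies $b_k=O(R^{-(1-\ve)d_k})$, and the bound $b_k=O(R^{-d_k})$ implies $E_n(f)_\infty=O(R^{-n/(1+\ve)})$.
\end{cor}

\begin{proof}
Let $x_k\in Y_j$ and $v=v_{\nu_j}(x_k)$. Localization gives $\|\varphi_k\|_1\le Cv^{1/2}$ and $\|\varphi_k\|_\infty\le Cv^{-1/2}$. Since $1\le\|\varphi_k\|_1\|\varphi_k\|_\infty$, the norm $\|\varphi_k\|_\infty$ is comparable to $v^{-1/2}$. By Theorem \ref{thm:basis}(i), $b_k\le CE_n(f)_\infty$ for $n<(1-\ve)d_k$.

Conversely, $|\la f,\varphi_k\ra\varphi_k(z)|\le Cb_k\,\e_{\nu_j}(z,x_k)$. The terms of the expansion with $(1+\ve)d_k\le n$ belong to $\Pi_n$. Estimating the others by \eqref{eq:sum} gives
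$$
 E_n(f)_\infty\le C\sum_j\max\{b_k:x_k\in Y_j,\ (1+\ve)d_k>n\},
$$
where an empty maximum is $0$. All the assertions follow from these two inequalities and \eqref{eq:nj}.
\end{proof}

\subsection{Computing the coefficients}
Suppose that $f$ is sampled at the $N=\dim\Pi_{n_j}$ points of $X_j$. By Theorem \ref{thm:interp},
$$
 \|f-I_jf\|_\infty\le CE_{n_j-m_j}(f)_\infty .
$$
The coefficients of $I_jf$ in the basis $\{\varphi_k\}$ are obtained in two stages.
\begin{enumerate}
\item Apply the matrix $(\la\lambda_{j,x},\theta_{j,y}\ra)$ to the data $v_{\nu_j}(x)^{1/2}f(x)$. This expands $I_jf$ in the basis $\{\theta_{j,y}\}$.
\item For $i=j,j-1,\dots,1$, apply the orthogonal matrix that passes from $\{\theta_{i,x}\}$ to $\{\theta_{i-1,x}\}\cup\{\varphi_y:y\in Y_i\}$.
\end{enumerate}
All these matrices are localized. Discarding the entries with $\nu_i\rho(x,y)>R$, where $R\ge1$, leaves at most $CR^s$ entries in each row. By Schur's test, it changes the matrix by at most $C\exp(-cR^\g)$ in norm. The first matrix is bounded and the others are orthogonal, so the errors accumulate only additively. Also, $\dim\Pi_n$ is eventually a nonconstant polynomial in $n$, so $\sum_{i\le j}\dim\Pi_{n_i}=O(N)$. Hence, once the truncated matrices are stored, the coefficients are obtained with relative $\ell^2$ error $\delta\in(0,1)$ in
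$$
 O\Big(N\log^{s/\g}\frac{j+2}\delta\Big)
$$
operations. No separation of variables is needed. This count does not include finding the nodes and the matrices.

\subsection{The factor $1+\ve$}
The margin in Theorem \ref{thm:basis}(i) cannot be removed. The proof is the classical averaging argument of one variable.

\begin{prop}
Let $\Omega$ be a convex body or one of the domains of Theorem \ref{thm:quad}. If a linear operator $T:C(\Omega)\to\Pi_m$ reproduces $\Pi_n$, where $n\le m<2n$, then
$$
 \|T\|\ge c_0\sum_{l=m-n+1}^n\frac1l
$$
with an absolute constant $c_0>0$.
\end{prop}

\begin{proof}
Let $t$ be an affine function that maps $\Omega$ onto $[-1,1]$; on a domain of revolution we take the axial coordinate. Apply $T$ to functions of $t$. Then restrict the result to a chord joining $t=-1$ to $t=1$ if $\Omega$ is a convex body, or average it over the spheres $\|x\|=\phi(t)$ if $\Omega$ is a domain of revolution. This reduces the problem to $\Omega=[-1,1]$, where we write $t=\cos\theta$. The functions
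$$
 g(\theta)=\sum_{l=m-n+1}^n\frac{\cos(n-l)\theta-\cos(n+l)\theta}l=2\sin n\theta\sum_{l=m-n+1}^n\frac{\sin l\theta}l
$$
are bounded by an absolute constant. Apply $T$ to the even function $g(\theta-\tau)+g(\theta+\tau)$ of $\theta$, evaluate at $\theta=\tau$, and average over $\tau\in[0,2\pi]$. Each term of frequency $n-l$ contributes at least $1/l$. The terms of frequency $n+l>m$ contribute $0$.
\end{proof}

Apply this to $S_k$ with $k=\dim\Pi_n$ and let $n\to\infty$. On these domains, every orthonormal basis with property (i) of Theorem \ref{thm:basis} and $\ve<\frac13$ satisfies
$$
 \sup_k\|S_k\|_{C(\Omega)\to C(\Omega)}\ge c_0\log\frac{1-\ve}{2\ve}.
$$
In particular, no Schauder basis of $C(\Omega)$ has property (i) with $\ve$ replaced by a sequence tending to zero.

\section{Conclusion}

An arbitrarily small relative increase in degree turns orthogonal polynomials into a localized orthonormal basis whose expansions converge uniformly, at nearly the best rate, for all continuous functions. This holds for every measure that is doubling in the Dubiner distance, and so it does not depend on an addition formula or on any symmetry of the domain.

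We have not determined the best dependence of the constants on $\ve$, and the construction is not in closed form, since the nodes are defined by maximizing determinants. We also do not know whether every compact semialgebraic set carries a doubling measure. If it does, Theorems \ref{thm:basis} and \ref{thm:conv} apply to all infinite sets of this kind.

\end{document}
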